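# Fibered double branched covers of small entropy for every closed 3-manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\ell_g(M)$ be the least entropy of a pseudo-Anosov map of the closed genus $g$ surface whose mapping torus is a double branched cover of $M$. Hirose and Kin proved $\ell_g(M)\asymp 1/g$ for certain families of 3-manifolds and conjectured it for all double branched covers of $S^3$. We prove it for every closed orientable 3-manifold and determine the dependence on $M$. For all large $g$, the number $g\,\ell_g(M)$ agrees, up to a universal factor, with the least number of tetrahedra in a triangulated link exterior in $M$. For hyperbolic $M$ it agrees up to a universal factor with the volume.

## 1. Introduction

Throughout, $M$ is a closed connected orientable 3-manifold. For a pseudo-Anosov map $\phi$ of the closed orientable surface of genus $g\ge2$, let $\lambda(\phi)$ be its dilatation and $T_\phi$ its mapping torus. Following Hirose and Kin, put

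$$\ell_g(M)=\min\{\log\lambda(\phi): T_\phi\text{ is a 2-fold cover of }M\text{ branched over a link}\},$$

with $\min\emptyset=\infty$.

### Previous results

By Sakuma [S] and Brooks [B], $\ell_g(M)$ is finite once $g\geq 2$ is at least the Heegaard genus of $M$. Penner's bound [P] gives $\ell_g(M)\ge c/g$ for a universal $c>0$.

Hirose and Kin proved $\ell_g(S^3)\asymp1/g$ in [HK1]. In [HK2] they proved $\ell_g(M)\asymp 1/g$ for connected sums of copies of $S^2\times S^1$, and for double covers of $S^3$ branched over closures of certain homogeneous pure braids. The latter include the lens spaces $L(2m,1)$ and some hyperbolic manifolds of arbitrarily large volume. The implied constants depend on $M$.

They conjectured that $\ell_g(M)\asymp1/g$ for every double branched cover $M$ of $S^3$ [HK2, Conjecture 1.3]. They also asked whether $\ell_g(M)$ is bounded away from zero for some $M$ [HK2, Question 1.4]. To my knowledge, theirs are the best previous upper bounds. The related papers [HKK, O] construct such covers with large volume.

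### New results

All triangulations are simplicial. Let $\Delta(M)$ be the least number of tetrahedra in a triangulation of $M$. Let $\tau(M)\le\Delta(M)$ be the least number of tetrahedra in a triangulation of the exterior of a possibly empty link in $M$; compare [KR].

**Theorem A.** *There is a universal constant $C$ such that every closed connected orientable 3-manifold $M$ satisfies:*

1. *$\ell_g(M)\ge \tau(M)/(Cg)$ for all $g\ge2$;*
2. *$\ell_g(M)\le C\,\tau(M)/g$ for all sufficiently large $g$;*
3. *$\ell_g(M)\le C\,\Delta(M)/g$ for all $g\ge C\Delta(M)$.*

*In (2) and (3) the cover can be chosen so that, as in Sakuma's construction, some fiber maps homeomorphically onto a Heegaard surface of $M$.*

**Corollary B.** *There is a universal constant $C$ such that the following hold.*

1. *$\ell_g(M)\asymp1/g$ for every $M$. So Conjecture 1.3 of [HK2] is true, and Question 1.4 has a negative answer.*
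2. *If $M$ is hyperbolic, then for all sufficiently large $g$,*
$$\frac{\operatorname{vol}(M)}{3\pi(g-1)}\le\ell_g(M)\le\frac{C\operatorname{vol}(M)}{g}.$$
3. *The quantity $\limsup_g g\,\ell_g(M)$ is bounded as $M$ ranges over the closed Dehn fillings of a fixed compact manifold. In particular, it is bounded over all lens spaces.*

### Method and credits

As in Sakuma's construction (see also [KS, Theorem 9.1]), we encode a 3-manifold by two involutions of a Heegaard surface. We build them from finitely many local models, so that their product has bounded dilatation.

We then puncture the surface at the corners of certain squares. The squares give cohomology classes of the mapping torus that the covering involution negates. Some of these classes let us perform arbitrary Dehn surgeries at bounded cost in entropy. The others let us reach every large genus.

Obtaining small dilatations by moving in a fibered cone goes back to McMullen [Mc], and was combined with Dehn filling in [AD, H, KT]. We also use the Montesinos trick [Mo]. Section 3 uses Kirkpatrick's hierarchy of planar triangulations [K]. Section 7 is an equivariant version of an argument of Jørgensen and Thurston [T2, KR].

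From now on, "bounded" and $O(\cdot)$ refer to universal constants unless stated otherwise.

## 2. Quoted results

A *curve* is an essential, non-peripheral simple closed curve. Geometric intersection number is denoted by $i(\cdot,\cdot)$ and is extended additively to finite collections.

**(Q1)** If $A$ is a collection of disjoint curves and $T_A$ is the product of the right Dehn twists about them, then for $k>0$ and all curves $\gamma,b$,
$$i(T_A^k\gamma,b)\ge k\sum_{a\in A}i(\gamma,a)\,i(a,b)-i(\gamma,b).$$
See [FM, Proposition 3.4].

**(Q2)** A mapping class with no periodic curve is pseudo-Anosov. For pseudo-Anosov $\phi$ and curves $\gamma,a$, we have $i(\phi^k\gamma,a)^{1/k}\to\lambda(\phi)$. If every boundary circle has at least three prongs, capping the boundary gives a pseudo-Anosov map with the same dilatation. See [FM, Chapters 13–14].

In (Q3)–(Q5), $Y$ is the mapping torus of a pseudo-Anosov map of a compact orientable surface, and $\|\cdot\|$ is the Thurston norm on $H^1(Y;\mathbb R)$.

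**(Q3)** (Thurston [T1].) The classes of closed 1-forms that are nonsingular on $Y$ and on $\partial Y$ form a disjoint union of open convex cones. On each such *fibered cone* $\mathcal C$, the norm equals an integral linear functional $e$, and $|e|\le\|\cdot\|$ everywhere. A primitive integral class $\omega\in\mathcal C$ has a connected fiber of Euler characteristic $-\|\omega\|$, with pseudo-Anosov monodromy.

**(Q4)** (Fried [F2]; see also [Mc, §5].) The entropy of the monodromy extends to a function $\operatorname{ent}:\mathcal C\to(0,\infty)$ such that $1/\operatorname{ent}$ is concave and homogeneous of degree one.

**(Q5)** (Fried [F1]; see also [Mc, §3].) Up to isotopy and reparametrization, the pseudo-Anosov suspension flow and its stable foliation depend only on $\mathcal C$. Thus on each boundary torus $T$ the prongs trace out a class $d_T\in H_1(T;\mathbb Z)$ with the following property. For primitive integral $\omega\in\mathcal C$, the boundary circles of the fiber on $T$ carry $\omega(d_T)>0$ prongs in total. These circles are permuted transitively, so they carry equally many prongs.

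**(Q6)** (Kojima–McShane [KM].) For pseudo-Anosov $\phi$ on the closed genus $g$ surface, $\operatorname{vol}(T_\phi)\le3\pi(2g-2)\log\lambda(\phi)$.

**(Q7)** (Dinkelbach–Leeb [DL].) A smooth finite group action on a closed hyperbolic 3-manifold is conjugate to an isometric action.

## 3. Triangulations of bounded valence

Call a regular cell complex *locally bounded* if each cell is incident to boundedly many cells. Its barycentric subdivision then has bounded vertex degrees, and is larger by at most a bounded factor.

A *zigzag* triangulation of a polygon uses no new vertices and has at most two diagonals at each vertex.

**Lemma 3.1.** *A triangulation of $S^2$ with $v$ vertices, all of degree at most $d$, is the boundary of a locally bounded regular cell decomposition of the 3-ball with $O(v)$ cells. Here the constants depend only on $d$.*

*Proof.* If $v\le1000$, use a single 3-cell. Suppose $v>1000$.

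At least half of the vertices have degree at most 11, so we can choose $\lceil v/24\rceil$ pairwise nonadjacent ones among them. Delete them, and extend the remaining graph to a maximal simple plane graph. This gives a triangulation with at most $23v/24$ vertices and degrees at most $9d$. The old and new triangulations both subdivide the decomposition in which the stars of the deleted vertices are 2-cells.

Perform this step 40 times in all, leaving fewer than $v/4$ vertices. Then pass to the dual decomposition, which has the same barycentric subdivision, and triangulate its faces by zigzags. The result is simplicial, because two dual faces meet in at most an edge. It has fewer than $v/2$ vertices, all of degree at most 9.

We have passed through a bounded number of locally bounded decompositions of $S^2$, each with $O(v)$ cells. Of any two consecutive ones, one subdivides each cell of the other into boundedly many cells. For such a pair, take the product of the coarser decomposition with $[0,1]$ and subdivide one end. Stacking these products gives a locally bounded shell with $O(v)$ cells.

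Repeat on the inner boundary of the shell. The degree bound is now always 9, and the number of vertices at least halves each time. So the total number of cells is $O(v)$. ∎

**Lemma 3.2.** *Let $X$ be a compact connected orientable 3-manifold whose boundary is a possibly empty union of tori, triangulated with $\nu$ tetrahedra. Then $X$ is the exterior of a link $K$ in a closed manifold $M_0$, where $M_0$ has a triangulation with $O(\nu)$ tetrahedra and bounded vertex degrees that contains $K$ as a subcomplex.*

*Proof.* Choose an essential simple edge cycle on each boundary torus. Subdivide barycentrically and pass to the dual cell decomposition of $X$, including its boundary cells. This is a regular complex with $O(\nu)$ cells, in which each vertex lies in boundedly many cells.

On each boundary torus, the 2-cells dual to the vertices of the chosen cycle form an annulus, and the other 2-cells form a second annulus. Attach a disc along each of the two circles between the annuli, and then attach two 3-cells. This fills the torus with a solid torus. Call the resulting closed manifold $M_0$.

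In each annulus choose a shortest edge path joining the two circles, and connect the ends of these paths along the circles. This gives a simple edge cycle which is a longitude of the solid torus, and so is isotopic to its core. Let $K$ be the union of these cycles.

Triangulate all 2-cells by zigzags, and barycentrically subdivide the 2-skeleton. The 2-skeleton is now simplicial, with bounded degrees and $O(\nu)$ simplices. Decompose each 3-cell by Lemma 3.1 and subdivide barycentrically once more. ∎

## 4. Two involutions of a Heegaard surface

Sections 4–6 prove the following proposition, which contains parts (2) and (3) of Theorem A.

**Proposition 4.1.** *There is a universal $C$ with the following property. Let $X\subset M$ be the exterior of a possibly empty link, triangulated with $\nu$ tetrahedra. There is an integer $n_1\ge1$, equal to 1 if the link is empty, such that $\ell_g(M)\le C\nu/g$ for all $g\ge Cn_1\nu$. The bound is achieved by covers in which a fiber maps homeomorphically onto a Heegaard surface.*

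### 4.1. The surface

Take $(M_0,K)$ from Lemma 3.2. Then $M$ is obtained from $M_0$ by Dehn surgery on $K$. Discard from $K$ every component whose surgery slope is its meridian.

Subdivide barycentrically twice. Let $J$ be the number of tetrahedra after the first of these two subdivisions, and call their barycenters the *auxiliary vertices*. Thus $J$ is even, $J=O(\nu)$, and the final triangulation has $24J$ tetrahedra and bounded degrees. The link $K$ is a full subcomplex, and each tetrahedron contains at most one of its edges.

For each edge of $K$, choose a tetrahedron containing it. For each auxiliary vertex, choose two tetrahedra that contain it and contain no edge of $K$. All the chosen tetrahedra are distinct.

Let $\Sigma$ be the boundary of a regular neighborhood of the 1-skeleton, and orient it. It is a Heegaard surface of $M_0$ with two systems of meridians. The system $A$ has one curve around each edge, and the system $B$ has one curve in each triangle.

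- Cutting along $A$ gives one planar *vertex piece* for each vertex.
- Cutting along $B$ gives one four-holed sphere, a *tetrahedron piece*, for each tetrahedron. Hence $-\chi(\Sigma)=48J$.
- Cutting along $A\cup B$ gives one hexagon $H(v,\sigma)$ for each tetrahedron $\sigma$ and each vertex $v$ of $\sigma$.

If $v$ is a vertex of $K$, distinguish the two hexagons $H(v,\sigma)$ for which $\sigma$ was chosen for an edge of $K$ at $v$. If $v$ is auxiliary, distinguish the two hexagons $H(v,\sigma)$ for which $\sigma$ was chosen for $v$.

Give $\Sigma$ the hyperbolic metric in which every hexagon is regular and right-angled. Take collars of a fixed small width about the curves of $A$ and $B$. On each curve choose an isometric reflection fixing a hexagon vertex. Extend it to the collar, preserving each side of the curve.

**Finiteness convention.** Each piece consists of boundedly many hexagons. So, up to orientation-preserving isometry, the pieces with these data belong to a finite list that does not depend on $M$. We make each choice below once for each member of the list, and copy it to the corresponding pieces. The list of pieces with all data chosen so far then remains finite and universal.

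### 4.2. Squares

In each vertex piece with distinguished hexagons we choose a *chart*. This is an orientation-preserving embedding of the disc $\{u^2+w^2\le9\}$ that avoids the collars of $A$. It contains the *square* $Q=[-1,1]^2$. We use the following names.

- The sides $u=\pm1$ are the *ends* of $Q$, and the sides $w=\pm1$ are its *flanks*.
- The corners $\pm(1,-1)$ are *$x$-corners*, and the corners $\pm(1,1)$ are *$y$-corners*.
- For an end $a$, the disc $E_a$ is its closed $3/4$-neighborhood in the chart.

Each end runs from an $x$-corner to a $y$-corner with $Q$ on its left.

We choose the chart so that the two discs $E_a$ lie in the two distinguished hexagons, one in each, away from all collars. We also require $Q$ to be a thin band along a path that crosses $B$ transversely and visits no hexagon twice. Let $Z$ be the set of corners of all the squares.

Group the squares into *families*, indexed by $I=I_K\sqcup I_{\rm aux}$. For $i\in I_K$, the family consists of the squares at the vertices of one component $K_i$ of $K$. For $i\in I_{\rm aux}$, it consists of the single square at one auxiliary vertex. So $|I_{\rm aux}|=J$.

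### 4.3. The involutions

Call an involution of a compact planar surface *standard* if it is conjugate to the equatorial reflection of a sphere with round holes centered on the equator.

Reflections given on collars of the boundary circles always extend to a standard involution. We may also prescribe a reflection of one interior disc, or an orientation-reversing exchange of two disjoint interior discs. To see this, identify the collars and discs with symmetric ones in the model, equivariantly and preserving orientation. Then extend the identification over the remaining planar surface.

We can therefore choose orientation-reversing involutions $h_0,h_1$ of $\Sigma$ as follows.

- The map $h_0$ is the chosen reflection on each collar of $A$, and is standard on each vertex piece. On each chart it is $(u,w)\mapsto(w,u)$.
- The map $h_1$ is the chosen reflection on each collar of $B$, and is standard on each tetrahedron piece.
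- A tetrahedron piece chosen for an edge of $K$ contains two ends $a,a'$. There $h_1$ exchanges $E_a$ and $E_{a'}$ by the orientation-reversing Euclidean isometry that matches their $x$-corners and their $y$-corners.
- A tetrahedron piece chosen for an auxiliary vertex contains one end $a$. There $h_1$ acts on $E_a$ by Euclidean reflection in $a$.

So $h_0$ exchanges ends with flanks, while $h_1$ sends ends to ends and interchanges their inner and outer sides.

We allow one modification, called a *reframing*. For each edge of $K$, take one of the two ends $a$ in its tetrahedron piece, and an exponent in $\{0,8,-8\}$. Perform that power of a Dehn twist in a thin annulus just outside $E_a$. If $\Psi$ is the product of these twists, replace $h_1$ by $\Psi h_1\Psi^{-1}$. This preserves all the listed properties, and it does not change $h_1$ on the discs $E_a$. We include all reframings in our finite list, and will select one in Lemma 5.3.

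### 4.4. Bounded dilatation

In this subsection, curves and isotopies are taken in $\Sigma\setminus Z$. Let $\mathcal E$ and $\mathcal F$ be the sets of ends and flanks. Put
$$\mathcal G=A\cup B\cup\mathcal E\cup\mathcal F,\qquad |\gamma|=i(\gamma,\mathcal G).$$

**Lemma 4.2.** *There is a universal integer $L\geq 1$ such that every curve $\gamma$ satisfies*
$$|\gamma|>0,\qquad |h_0\gamma|,\,|h_1\gamma|\le L|\gamma|,\qquad i(\gamma,\mathcal E)\le i(\gamma,A)+i(\gamma,B).$$

*Proof.* First, no two members of $\mathcal G$ form a bigon. For $A$ and $B$ this holds because all their complementary regions are hexagons. The only other crossings are between a flank and a curve of $B$. If these formed a bigon, its side on $B$ would miss $A$, since otherwise an arc of $A$ would cut off a bigon with $B$. So that side would lie in one side of a hexagon. But a flank crosses each side of a hexagon at most once.

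Removing innermost bigons therefore puts $\gamma$ in minimal position with all members of $\mathcal G$ at once. The complementary regions of $\mathcal G$ are unpunctured discs, so $|\gamma|>0$.

Moreover, $\gamma$ is homotopic to a concatenation of $|\gamma|$ paths, each crossing one complementary disc between midpoints of edges of the graph $\mathcal G$. Each such path lies in one hexagon, hence in one piece of either kind. Up to homotopy there are finitely many such paths in each piece. By the finiteness convention, the image of such a path under $h_0$ or $h_1$ is homotopic rel endpoints to a path meeting $\mathcal G$ boundedly many times. This gives $L$.

Finally, $A\cup B$ cuts $\gamma$ into $i(\gamma,A)+i(\gamma,B)$ simple arcs in hexagons. A hexagon contains at most one end, and then its only punctures are the endpoints of that end. In a disc with two punctures, a simple proper arc can be isotoped rel boundary to meet the arc joining the punctures at most once. If $\gamma$ misses $A\cup B$, it surrounds an end and $i(\gamma,\mathcal E)=0$. This proves the last inequality. ∎

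Let $D_A$ perform a right Dehn twist in each of the two half-collars of every curve of $A$, so that it represents $T_A^2$. Define $D_B$ likewise, and put
$$r_0=D_A^{2L}h_0D_A^{-2L},\qquad r_1=D_B^{2L}h_1D_B^{-2L},\qquad\phi=r_1r_0.$$

The involution $r_0$ is standard on the vertex pieces and equals $h_0$ on the charts. The involution $r_1$ is standard on the tetrahedron pieces and equals $h_1$ on the discs $E_a$. Since $h_0$ reverses orientation and preserves each curve of $A$, the map $r_0$ is isotopic to $T_A^{8L}h_0$. Similarly $r_1$ is isotopic to $T_B^{8L}h_1$.

**Lemma 4.3.** *For every reframing, $\phi$ is pseudo-Anosov on $\Sigma\setminus Z$, and $\lambda(\phi)\le\Lambda$ for a universal constant $\Lambda$.*

*Proof.* Suppose $\phi$ has a periodic curve. Since $\langle\phi\rangle$ has index two in $\langle r_0,r_1\rangle$, there is a finite nonempty set $\Gamma$ of isotopy classes of curves that is invariant under both $r_0$ and $r_1$. Put $\alpha=i(\Gamma,A)$ and $\beta=i(\Gamma,B)$.

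As $r_0\mathcal E=\mathcal F$, we have $i(\Gamma,\mathcal F)=i(\Gamma,\mathcal E)$. Lemma 4.2 then gives
$$0<|\Gamma|\le3(\alpha+\beta).$$

Every curve of $A$ meets $B$ essentially, and $h_0A=A$. So (Q1) gives
$$\beta=i(T_A^{8L}h_0\Gamma,B)\ge8L\alpha-i(h_0\Gamma,B)\ge8L\alpha-L|\Gamma|.$$
Symmetrically, $\alpha\ge8L\beta-L|\Gamma|$. Adding these yields $(8L-1)(\alpha+\beta)\le6L(\alpha+\beta)$, a contradiction. So $\phi$ is pseudo-Anosov.

Since $L$ is universal, the restrictions of $r_0$ and $r_1$ to their pieces also come from a universal finite list. The proof of Lemma 4.2 gives a universal $L'$ with $|r_0\gamma|,|r_1\gamma|\le L'|\gamma|$. By (Q2), $\lambda(\phi)\le (L')^2$. ∎

### 4.5. Recovering $(M_0,K)$

Put
$$\mathcal O=\Sigma\times[0,\tfrac12]\ \big/\ (z,0)\sim(r_0z,0),\quad(z,\tfrac12)\sim(r_1z,\tfrac12).$$
Let $K_{\mathcal O}$ be the image of $\{x\text{-corners}\}\times[0,\frac12]$.

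**Lemma 4.4.** *The pair $(\mathcal O,K_{\mathcal O})$ is homeomorphic to $(M_0,K)$.*

*Proof.* The surface $\Sigma$ and the meridian discs bounded by $A$ and $B$ cut $M_0$ into balls, one for each piece. Isotope each edge of $K$ to the two-segment path through the barycenter of its chosen tetrahedron. Then $K$ crosses $\Sigma$ once in each hexagon distinguished for a vertex of $K$, and we may take the crossing to be the $x$-corner there. It meets each ball in at most one arc, which is unknotted.

For a vertex piece $P$, the image of $P\times[0,\frac14]$ in $\mathcal O$ is an interval bundle over the disc $P/r_0$, hence a ball. Its boundary consists of $P\times\{\frac14\}$ and one disc for each circle of $\partial P$. If $x,r_0x$ are the $x$-corners in $P$, they give an arc in this ball. Choose an $r_0$-invariant arc $c\subset P$ joining them. The image of $c\times[0,\frac14]$ is a disc showing that our arc is unknotted. The same argument applies to tetrahedron pieces and $[\frac14,\frac12]$.

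Hence the identification $\Sigma\times\{\frac14\}=\Sigma$ extends over the discs and then over the balls, matching the arcs. ∎

Here and below, $K_{\mathcal O}$ is understood to use only the $x$-corners of the families in $I_K$. The $x$-corners of an auxiliary square give an arc in $\mathcal O$, which is not part of $K_{\mathcal O}$.

## 5. The fibered cone

Remove from $\Sigma$ the open discs of chart radius $1/2$ about the points of $Z$. The resulting compact surface $S$ is invariant under $r_0$ and $r_1$. Put
$$Y=S\times[-\tfrac12,\tfrac12]\ \big/\ (z,-\tfrac12)\sim(\phi z,\tfrac12),\qquad \iota(z,t)=(r_0z,-t).$$

Since $\phi r_0\phi=r_0$, the map $\iota$ is a well-defined orientation-preserving involution of $Y$. The quotient $Y/\iota$ is the image of $S\times[0,\frac12]$ in $\mathcal O$.

The boundary tori of $Y$ correspond to the $\phi$-orbits in $Z$, so each belongs to one family. Write $m_T$ for the length of the orbit of the torus $T$.

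- If $K_i$ has $m_i$ edges, its $x$-corners form two orbits of length $m_i$. Their tori are exchanged by $\iota$.
- The $y$-corners of that family form orbits of length 2. Their tori are $\iota$-invariant.
- An auxiliary family has three orbits, of lengths $1,1,2$. Their tori are $\iota$-invariant.

Accordingly, $Y/\iota$ is obtained from $\mathcal O$ by removing a tubular neighborhood of $K_{\mathcal O}$ and one ball for each invariant torus. Each of these balls is a copy of $D^2\times[0,1]$ with both end discs folded by reflections.

Let $\omega_0=[dt]$, and let $\mathcal C$ be its fibered cone. There are at most as many squares as chosen tetrahedra, so $|Z|\le96J$. Thus
$$\|\omega_0\|=48J+|Z|\le144J,\qquad\operatorname{ent}(\omega_0)\le\log\Lambda.\tag{1}$$

### 5.1. One cohomology class for each family

Fix a smooth function $\psi:\mathbb R\to[0,1]$ with $\psi(-s)=1-\psi(s)$, with $\psi=1$ on $[\frac14,\infty)$, and with $\psi'>0$ on $(-\frac14,\frac14)$.

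The *strip* of the end $u=1$ is $S\cap\{|u-1|\le\frac14,\ |w|\le1\}$. Strips of the other sides are defined symmetrically. The four strips of a square are disjoint, because the corner discs have been removed.

For $i\in I$ define smooth maps $f_i:S\to\mathbb R/\mathbb Z$ and $\kappa_i:S\to[0,1]$ as follows.

- On the end strips of family $i$, put $f_i=\psi(1-|u|)$. Elsewhere put $f_i=0$.
- On the charts of family $i$, put $\kappa_i=\psi(1-|u|)\,\psi(1-|w|)$. Elsewhere put $\kappa_i=0$.

The descriptions of $r_0$ on the charts and of $r_1$ on the discs $E_a$ give
$$f_i\circ r_1=-f_i,\qquad f_i+f_i\circ r_0=\kappa_i\pmod 1,\qquad\kappa_i\circ r_0=\kappa_i.\tag{2}$$

Fix a smooth odd function $\rho:[-\frac12,\frac12]\to[-\frac12,\frac12]$ that equals $\pm\frac12$ near $\pm\frac12$ and has $0<\rho'<2$ wherever $|\rho|<\frac12$. Put
$$\theta_i(z,t)=f_i(z)+\big(\rho(t)-\tfrac12\big)\kappa_i(z)\in\mathbb R/\mathbb Z.$$

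By (2),
$$\theta_i(z,-\tfrac12)=-f_i(r_0z)=f_i(\phi z)=\theta_i(\phi z,\tfrac12),$$
so $\theta_i$ is a smooth map on $Y$. Again by (2),
$$\theta_i(r_0z,-t)=\kappa_i(z)-f_i(z)-\big(\rho(t)+\tfrac12\big)\kappa_i(z)=-\theta_i(z,t).\tag{3}$$

Let $\eta_i=[d\theta_i]\in H^1(Y;\mathbb Z)$. It vanishes on the boundary tori of all other families. Each boundary circle of $S$ in family $i$ crosses exactly one end strip, once, so $\eta_i$ takes the value $\pm1$ on it.

Hence each torus $T$ of family $i$ has a homology basis $\mu_T,l_T$, where $\mu_T$ is a boundary circle of $S$, such that
$$\omega_0(\mu_T)=0,\quad\omega_0(l_T)=m_T,\qquad\eta_i(\mu_T)=1,\quad\eta_i(l_T)=0.\tag{4}$$

**Lemma 5.1.** *Let $\xi=\sum_i s_i\eta_i$ with all $|s_i|\le\frac14$. Then $\omega_0\pm2\xi$ and $\omega_0+\xi$ lie in $\mathcal C$, and*
$$\tfrac12\|\omega_0\|<\|\omega_0+\xi\|<\tfrac32\|\omega_0\|,\qquad\operatorname{ent}(\omega_0+\xi)\le2\operatorname{ent}(\omega_0).$$

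*Proof.* For $|a|\le2$, the form $dt+a\sum s_i\,d\theta_i$ takes the value $1+a\rho'\sum s_i\kappa_i$ on $\partial_t$. This is positive, because the $\kappa_i$ have disjoint supports. The field $\partial_t$ is tangent to $\partial Y$. So by (Q3), the whole segment $\omega_0+a\xi$, $|a|\le 2$, lies in $\mathcal C$.

The inequalities $e(\omega_0\pm2\xi)>0$ give the norm bounds. The entropy bound follows from (Q4), since $\omega_0+\xi$ is the midpoint of $\omega_0$ and $\omega_0+2\xi$. ∎

**Lemma 5.2.** *For $j\in I_{\rm aux}$ we have $e(\eta_j)=\pm1$.*

*Proof.* Consider the regular level set $\theta_j^{-1}(\frac12)$ in $S\times[-\frac12,\frac12]$. Away from the strips, it is the central part of the square at height $t=0$.

Over an end strip, $\theta_j=(\rho+\frac12)\kappa_j$, and the level set is a rectangle rising to the end at height $\frac12$. Over a flank strip, $\theta_j=(\rho-\frac12)\kappa_j$, and it is a rectangle descending to the flank at height $-\frac12$.

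So the level set is a disc. In $Y$, two pairs of disjoint arcs in its boundary are identified. This gives a connected surface of Euler characteristic $-1$ dual to $\eta_j$. Therefore $|e(\eta_j)|\le\|\eta_j\|\le1$.

For large even $n$, the class $n\omega_0+\eta_j$ is primitive and lies in $\mathcal C$. By (4), its fiber has one boundary circle on each of the three tori of family $j$, and an even number on every other torus. The Euler characteristic of the fiber is therefore odd. So $n\|\omega_0\|+e(\eta_j)$ is odd, and hence so is $e(\eta_j)$. ∎

### 5.2. Matching the surgery slopes

For $i\in I_K$, let $T_i$ be one of the two exchanged tori of family $i$. We identify it with its image in $\mathcal O$, the boundary of the tube around the corresponding component of $K_{\mathcal O}$. Then $\mu_{T_i}$ is the meridian.

**Lemma 5.3.** *There are a reframing and rational numbers $s_i$ $(i\in I_K)$, with $0<|s_i|\le\frac14$, such that surgery on $K_{\mathcal O}$ along the slopes $\ker\big((\omega_0+s_i\eta_i)|_{T_i}\big)$ gives $M$.*

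*Proof.* Start with all reframing exponents zero. By Lemma 4.4, $M$ is obtained by surgery on $K_{\mathcal O}$ along slopes $p_i\mu_{T_i}+q_il_{T_i}$. Here $q_i\ne0$, since we discarded the components with meridional slope.

Consider a reframing $\Psi$. It commutes with $D_B$, so it replaces $r_1$ by $\Psi r_1\Psi^{-1}$. Call the new quotient $\mathcal O'$. The involutions on $\partial S$ and the formula for $\theta_i$ are unchanged. So the tori $T_i$ and their bases (4) have the same description in the coordinates $(z,t)$ as before.

In the closed surface $\Sigma$ there is an isotopy $\Psi_s$ from the identity to $\Psi$. It turns each affected disc $E_a$ eight times about its $x$-corner, in coordinates in which $E_a$ and the removed disc at that corner are concentric and round. The map $(z,t)\mapsto(\Psi_{2t}z,t)$ induces a homeomorphism $(\mathcal O,K_{\mathcal O})\to(\mathcal O',K_{\mathcal O'})$.

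On $T_i$ this homeomorphism performs $\pm8$ meridional Dehn twists for each edge of $K_i$ with nonzero exponent. Using all $m_i$ edges with suitable signs, we can replace $p_i$ by $p_i+8m_iq_i$. This can be done independently for each $i$.

At least one of $|p_i|$ and $|p_i+8m_iq_i|$ is at least $4m_i|q_i|$. So we may choose the reframing so that $|p_i|\ge4m_i|q_i|$ for all $i$. By (4), the numbers $s_i=-m_iq_i/p_i$ are as required. ∎

Fix this reframing and these $s_i$. Let $n_1$ be their least common denominator, with $n_1=1$ if $K$ is empty. Put
$$\omega_1=\omega_0+\sum_{i\in I_K}s_i\eta_i,\qquad c=\|\omega_1\|-\frac1{n_1}\sum_{i\in I_K}\ \sum_{T\text{ in family }i}\gcd(n_1s_i,\,n_1m_T).$$

Each gcd is at most $n_1/4$, and there are at most $|Z|<\|\omega_0\|$ tori. So Lemma 5.1 and (1) give
$$0<c\le216J,\qquad cn_1\in\mathbb Z.\tag{5}$$

## 6. Dehn filling and the genus

**Lemma 6.1.** *Let $n$ be a positive even multiple of $n_1$. Let $k_j$ $(j\in I_{\rm aux})$ be integers coprime to $n$ with $|k_j|\le n/4$. Define $g$ by*
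$$2g-2=cn+\sum_jk_j-3J.\tag{6}$$
*Then $M$ has a double branched cover that is a genus $g$ surface bundle whose monodromy $\widehat\phi$ is pseudo-Anosov and satisfies*
$$(2g-2)\log\lambda(\widehat\phi)\le432J\log\Lambda.$$
*Some fiber maps homeomorphically onto a Heegaard surface of $M$.*

*Proof.* For $j\in I_{\rm aux}$ put $s_j=e(\eta_j)k_j/n$. By Lemmas 5.2 and 5.3, $0<|s_i|\le\frac14$ and $ns_i\in\mathbb Z$ for every $i\in I$. Set
$$\xi=\sum_{i\in I}s_i\eta_i,\qquad\omega=n(\omega_0+\xi),\qquad\Theta=nt+\sum_{i\in I}(ns_i)\theta_i:Y\to\mathbb R/\mathbb Z.$$
By the proof of Lemma 5.1, $\Theta$ is a fibration representing $\omega\in\mathcal C$. By (3), $\Theta\circ\iota=-\Theta$.

*The genus.* By (4), a fiber has $\gcd(ns_i,nm_T)$ boundary circles on a torus $T$ of family $i$. On each of the $3J$ auxiliary tori this number is 1. In particular $\omega$ is primitive, and the fiber is connected.

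By Lemma 5.2, $\|\omega\|=n\|\omega_1\|+\sum k_j$. Subtracting the number of boundary circles shows that the capped fiber has the genus given by (6).

*The entropy.* By (Q5), the total number of prongs on a torus $T$ of family $i$ is
$$\omega(d_T)=\tfrac n2\,\omega_0(d_T)+\tfrac n2\,(\omega_0+2\xi)(d_T)>\tfrac n2.$$
There are at most $n|s_i|\le n/4$ boundary circles on $T$, so each has at least three prongs. By (Q2), the capped monodromy $\widehat\phi$ is pseudo-Anosov with the same dilatation. Lemma 5.1 and (1) now give
$$(2g-2)\log\lambda(\widehat\phi)\le\|\omega\|\operatorname{ent}(\omega)\le3\|\omega_0\|\operatorname{ent}(\omega_0)\le432J\log\Lambda.$$

*The quotient.* Form the mapping torus $\widehat Y$ of $\widehat\phi$ by coning off every boundary circle of every fiber of $\Theta$. The involution $\iota$ permutes these circles, so both $\iota$ and $\Theta$ extend by coning.

On an invariant torus, $\iota$ reflects the circle that parametrizes the boundary circles. Since it preserves the orientation of the torus, it acts by a reflection on each of the two invariant boundary circles. The quotient of the added solid torus is therefore $D^2\times[0,1]$ with both ends folded. This is a ball, and the branch set in it consists of two arcs.

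The solid tori attached along $T_i$ and $\iota T_i$ are exchanged. Their quotient is one solid torus with meridian $\ker(\omega|_{T_i})$, which is the slope in Lemma 5.3.

So $\widehat Y/\iota$ is obtained from $Y/\iota$ by restoring the removed balls and performing the surgery of Lemma 5.3. Hence $\widehat Y/\iota\cong M$, and $\widehat Y\to M$ is a double cover branched over a link.

*The Heegaard surface.* The fiber over $\frac14$ embeds in $M$. It splits $M$ into two interval bundles, over the quotients of the fibers over $0$ and $\frac12$. On each of those two fibers $\iota$ reverses orientation and fixes the cone point belonging to any auxiliary torus. So both quotient surfaces have nonempty boundary, and both interval bundles are handlebodies. ∎

**Proof of Proposition 4.1.** It remains to solve (6) for every large $g$. Put $n_0=6n_1$.

Since $\log2/\log3$ is irrational, the ratio of consecutive numbers of the form $2^a3^b$ ($a,b\geq0$) tends to 1. So there is a universal $x_0$ such that for every real $x\ge x_0n_0$ there is $n=2^a3^bn_0$ with
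$$n\ge40n_0,\qquad|x-n|\le n/3000.$$

Let $g\ge108Jx_0n_0$. By (5), we may apply this to $x=(2g-2+3J)/c$. The number
$$R=2g-2+3J-cn$$
is an even integer, since $J$ and $cn_0$ are even. Also $|R|\le216Jn/3000\le Jn/10$. Write $R$ as a sum of $J/2$ even integers, each of absolute value at most $n/5+2$.

For each summand $R'$ there is an integer $k\in[1,n_0]$ such that $k$ and $R'-k$ are both coprime to $n_0$. Indeed, we must avoid at most two residues modulo each odd prime factor of $n_0$, and only one residue modulo 2. The Chinese remainder theorem then supplies $k$.

Both numbers are coprime to $n$, which has the same prime factors as $n_0$. Both have absolute value at most $n/5+2+n_0\le n/4$.

We obtain $J$ integers $k_j$ with sum $R$ that satisfy the hypotheses of Lemma 6.1, and (6) holds for the given $g$. Since $J=O(\nu)$, the proposition follows. ∎

## 7. The lower bound

**Proposition 7.1.** *Let $N$ be a closed orientable hyperbolic 3-manifold, and let $G$ be a group of orientation-preserving isometries of order at most two. Then the underlying manifold of $N/G$ satisfies $\tau(N/G)=O(\operatorname{vol}N)$.*

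For trivial $G$ this is due to Jørgensen and Thurston; see [KR].

*Proof.* **Step 1: tubes.** Fix a Margulis constant. The thin part of $N$ is a disjoint union of tubes about closed geodesics. Call a tube *deep* if its radius $R$ is at least 4. Inside each deep tube, let $U$ be the concentric tube of radius $r=R-2$. Let $W$ be the complement in $N$ of the open concentric tubes of radius $R-3$. These constructions are $G$-invariant.

The injectivity radius on $W$ has a universal positive lower bound. For tubes that are not deep, this holds because the radius of a Margulis tube tends to infinity as its core length tends to zero [BM].

For deep tubes, recall that an isometry of complex length $l+i\vartheta$ moves a point at distance $s$ from its axis by a distance $d$ given by
$$\sinh^2(d/2)=\sinh^2(l/2)\cosh^2s+\sin^2(\vartheta/2)\sinh^2s.$$
This expression changes by a bounded factor on $1\le R-3\le s\le R$.

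Fix a small universal $\delta\in(0,\frac1{10})$, less than a tenth of this injectivity bound. A *net* in a $G$-invariant subset of $W$ will mean the $G$-orbit of a maximal $\delta$-separated subset. A net is $\delta$-dense. Its lift to $\mathbb H^3$ has boundedly many points in each ball of radius 3.

**Step 2: polyhedral tubes.** Choose a net in the union of the tori $\partial U$. For each lift $\widetilde U\subset\mathbb H^3$, let $\widetilde U'$ be the intersection of the supporting half-spaces $H_y$ of $\widetilde U$ at the lifted net points $y$.

For $p\in\partial\widetilde U$, let $p^+$ be the point at distance $\frac12$ along the outward normal. The map $p\mapsto p^+$ is uniformly continuous, uniformly in $r\ge1$. So, for $\delta$ small enough, each $p$ has a net point $y$ with $d(p^+,y^+)<\frac12$. Then $p^+\notin H_y$. By convexity, $\widetilde U'$ lies in the tube of radius $r+\frac12$.

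Thus the sets $\widetilde U'$ project to disjoint solid tori $U'\subset N$. Rescaling along rays normal to the cores identifies their union $G$-equivariantly with the union of the tubes $U$.

A point of $\partial H_y$ at distance $s$ from $y$ has distance at least $\operatorname{arsinh}(\sinh r\cosh s)$ from the axis. Since $\sinh(r+\frac12)<2\sinh r$, the face of $\widetilde U'$ at $y$ lies within distance 2 of $y$. Hence each unit ball in $\mathbb H^3$ meets boundedly many faces.

Let $N_0$ be $N$ minus the interiors of the solid tori $U'$. Its 1-neighborhood lies in $W$.

**Step 3: an invariant triangulation of $N_0$.** Choose a net in $W$. It has $O(\operatorname{vol}N)$ points. Consider a Voronoi cell of this net that meets $N_0$. The $2\delta$-ball about its center lies in $W$, where the net is $\delta$-dense. As the cell is star-shaped, it lies in the $\delta$-ball about its center. So it is a convex polytope with boundedly many faces, and it meets boundedly many other cells.

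Cut each such cell along the planes of those faces of the $U'$ that meet it, and keep the parts in $N_0$. This gives a $G$-invariant tiling of $N_0$ by $O(\operatorname{vol}N)$ small convex polytopes. Each tile has boundedly many faces and meets boundedly many tiles.

The boundary of a tile is a union of boundedly many convex polygons with disjoint interiors, namely its two-dimensional intersections with other tiles and with faces of the $U'$. Subdivide the sides of all these polygons at all polygon corners and all isolated intersection points of sides. We obtain a $G$-invariant, locally bounded regular cell decomposition of $N_0$. After three equivariant barycentric subdivisions, it descends to a triangulation of $N_0/G$ with $O(\operatorname{vol}N)$ tetrahedra.

**Step 4: the quotient.** The image of a solid torus $U'$ in $N/G$ is a ball if an element of $G$ preserves $U'$ and reverses its core. Otherwise it is a solid torus. Add the balls to $N_0/G$ by coning their boundaries. The result is a link exterior in $N/G$, triangulated with $O(\operatorname{vol}N)$ tetrahedra. ∎

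## 8. Conclusion

**Proof of Theorem A.** Part (2) is Proposition 4.1 applied to a link exterior realizing $\tau(M)$. Part (3) is the same proposition with $X=M$ and $\nu=\Delta(M)$.

For (1), let $T_\phi\to M$ be a double branched cover with $\phi$ pseudo-Anosov of genus $g$. By Thurston's hyperbolization theorem, $T_\phi$ is hyperbolic. By (Q7), we may assume that the covering involution is an isometry. Proposition 7.1 and (Q6) give
$$\tau(M)=O(\operatorname{vol}T_\phi)=O\big(g\log\lambda(\phi)\big).\qquad∎$$

**Proof of Corollary B.** Part (1) is immediate from Theorem A.

In (2), the upper bound follows from Theorem A(2) and Proposition 7.1 with $G$ trivial. For the lower bound, a map of degree two between closed hyperbolic 3-manifolds gives $\operatorname{vol}T_\phi\ge2\operatorname{vol}M$ by [T2, Chapter 6]. Now apply (Q6).

For (3), every closed Dehn filling of $X$ contains $X$ as a link exterior, so $\tau$ is bounded on these fillings. Every lens space is a Dehn filling of the solid torus. ∎

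**Remark.** The threshold for $g$ in Theorem A(2) cannot depend on $\tau(M)$ alone. For fixed $g$, there are only finitely many conjugacy classes of pseudo-Anosov maps with dilatation below a given bound [FM, Chapter 14]. Each of their mapping tori has a finite isometry group, so by (Q7) they are double branched covers of only finitely many manifolds. But $\tau$ is bounded on the infinite family of lens spaces.

## References

[AD] J. Aaber and N. Dunfield, *Closed surface bundles of least volume*, Algebr. Geom. Topol. 10 (2010).

[B] R. Brooks, *On branched coverings of 3-manifolds which fiber over the circle*, J. Reine Angew. Math. 362 (1985).

[BM] R. Brooks and J. P. Matelski, *Collars in Kleinian groups*, Duke Math. J. 49 (1982).

[DL] J. Dinkelbach and B. Leeb, *Equivariant Ricci flow with surgery and applications to finite group actions on geometric 3-manifolds*, Geom. Topol. 13 (2009).

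[FM] B. Farb and D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[F1] D. Fried, *Fibrations over $S^1$ with pseudo-Anosov monodromy*, in *Travaux de Thurston sur les surfaces*, Astérisque 66–67 (1979).

[F2] D. Fried, *Flow equivalence, hyperbolic systems and a new zeta function for flows*, Comment. Math. Helv. 57 (1982).

[H] E. Hironaka, *Small dilatation mapping classes coming from the simplest hyperbolic braid*, Algebr. Geom. Topol. 10 (2010).

[HK1] S. Hirose and E. Kin, *On hyperbolic surface bundles over the circle as branched double covers of the 3-sphere*, Proc. Amer. Math. Soc. 148 (2020).

[HK2] S. Hirose and E. Kin, *Braids, entropies and fibered 2-fold branched covers of 3-manifolds*, arXiv:2210.00661.

[HKK] S. Hirose, E. Kalfagianni and E. Kin, *Volumes of fibered 2-fold branched covers of 3-manifolds*, arXiv:2208.02977.

[K] D. Kirkpatrick, *Optimal search in planar subdivisions*, SIAM J. Comput. 12 (1983).

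[KM] S. Kojima and G. McShane, *Normalized entropy versus volume for pseudo-Anosovs*, Geom. Topol. 22 (2018).

[KR] T. Kobayashi and Y. Rieck, *A linear bound on the tetrahedral number of manifolds of bounded volume (after Jørgensen and Thurston)*, Contemp. Math. 560 (2011).

[KS] Y. Koda and M. Sakuma, *Homotopy motions of surfaces in 3-manifolds*, arXiv:2011.05766.

[KT] E. Kin and M. Takasawa, *Pseudo-Anosovs on closed surfaces having small entropy and the Whitehead sister link exterior*, J. Math. Soc. Japan 65 (2013).

[Mc] C. McMullen, *Polynomial invariants for fibered 3-manifolds and Teichmüller geodesics for foliations*, Ann. Sci. École Norm. Sup. 33 (2000).

[Mo] J. M. Montesinos, *Surgery on links and double branched covers of $S^3$*, in *Knots, Groups, and 3-Manifolds*, Ann. of Math. Studies 84 (1975).

[O] J. R. Oakley, *Large volume fibered knots in 3-manifolds*, arXiv:2308.16756.

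[P] R. Penner, *Bounds on least dilatations*, Proc. Amer. Math. Soc. 113 (1991).

[S] M. Sakuma, *Surface bundles over $S^1$ which are 2-fold branched cyclic coverings of $S^3$*, Math. Sem. Notes Kobe Univ. 9 (1981).

[T1] W. Thurston, *A norm for the homology of 3-manifolds*, Mem. Amer. Math. Soc. 59 (1986), no. 339.

[T2] W. Thurston, *The Geometry and Topology of Three-Manifolds*, Princeton lecture notes, 1979.
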